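\documentclass[12pt,twoside,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\Ann{{\rm Ann}}
\newcommand\coz{{\rm coz}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ba{\mathbf{a}}
\newcommand\bc{\mathbf{c}}
\newcommand\mm{\mathfrak{m}}

\begin{document}

\title{Pr\"ufer and B\'ezout Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Banach algebra over a nontrivially valued field, or a complete Tate ring, which is a Pr\"ufer domain is necessarily a Dedekind domain. In particular, $\CC$ is the only complex Banach algebra which is a Pr\"ufer or a B\'ezout domain. We then classify the commutative complex Banach algebras in which every finitely generated ideal is principal: up to an explicit finite-dimensional radical, they are the algebras of continuous functions on compact F-spaces. Finally, we show that a completely integrally closed Banach domain has no non-zero topological divisors of zero. Hence $\CC$ is also the only complex Banach algebra which is a unique factorization domain.
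\end{abstract}

\section{Introduction}

The Gelfand--Mazur theorem says that a complex Banach algebra which is a field is equal to $\CC$. It is an old problem to decide how far the algebraic hypothesis can be weakened; see \cite{BK} for a survey of the many generalizations. Grauert and Remmert \cite{GR} proved that a commutative Noetherian complex Banach algebra is finite-dimensional, so `field' can be replaced by `principal ideal domain' or `Dedekind domain'. Esterle \cite{Esterle} treated valuation rings, which need not be Noetherian. His result was strengthened by Pham \cite{Pham}: a unital complex Banach algebra is finite-dimensional as soon as, in every family of continuum many elements, one member divides another.

The common generalization of Dedekind domains and valuation domains is the class of Pr\"ufer domains. It contains the B\'ezout domains, in which every finitely generated ideal is principal. Can an infinite-dimensional complex Banach algebra be a B\'ezout domain, or at least a Pr\"ufer domain? Can it be a unique factorization domain? Srinivasan and Shaing \cite{SS} gave a negative answer when a B\'ezout-type condition and a factorization condition are imposed simultaneously, and B\'ezout-type properties have been examined individually for many classical function algebras (see \cite{MR}, \cite{vR}). To the best of our knowledge, the general questions have remained open. The first one does not reduce to the case of valuation rings, because the localizations of a Banach algebra are not Banach algebras. Moreover, any argument must distinguish domains from other rings: by a theorem of Gillman and Henriksen \cite{GH}, the algebra $C(X)$ is a B\'ezout ring for every compact F-space $X$, and so, for example, $\ell^{\infty}$ is a B\'ezout ring.

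In this paper we answer both questions. Our first result also covers nonarchimedean Banach rings, among which there are plenty of Dedekind domains, such as the Tate algebra in one variable. We call a unit $\varpi$ of a Banach ring $A$ a \textit{scaling unit} if $\|\varpi\|<1$ and $\|\varpi a\|=\|\varpi\|\|a\|$ for all $a\in A$. Every Banach algebra over a nontrivially valued field has a scaling unit, and so does every complete Tate ring, for a suitable norm.

\begin{thm}[Corollary \ref{Dedekind}] \label{First theorem}
Let $A$ be a Banach ring with a scaling unit. If $A$ is a Pr\"ufer domain, then it is a Dedekind domain. If $A$ is a B\'ezout domain, then it is a principal ideal domain.
\end{thm}

No separability or semisimplicity is assumed. It follows that a perfectoid Tate ring which is a Pr\"ufer domain is a perfectoid field (Corollary \ref{Perfectoid}), and that the ring of Laurent series over a domain $D$ is a Pr\"ufer domain only if $D$ is a Dedekind domain (Corollary \ref{Laurent}).

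Over $\CC$ we can allow zero-divisors and obtain a complete classification. A ring is called \textit{arithmetical} if, in each of its localizations at a maximal ideal, the ideals are totally ordered by inclusion. A compact Hausdorff space $X$ is an \textit{F-space} if every bounded continuous function on a cozero subset extends continuously to $X$. A point of $X$ is a \textit{P-point} if every continuous function is constant on some neighbourhood of it.

\begin{thm}[Theorem \ref{Classification}] \label{Second theorem}
For a commutative unital complex Banach algebra $A$ the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is a B\'ezout ring;
\item $A$ is an arithmetical ring;
\item there exist a compact F-space $X$, distinct P-points $\phi_1,\dots,\phi_s\in X$, where $s\geq 0$, and integers $d_1,\dots,d_s\geq2$ such that $A$ is topologically isomorphic to
\begin{equation*}
\Big\{\,(f,p_1,\dots,p_s)\in C(X)\times\prod_{i=1}^{s}\CC[T]/(T^{d_i}) \;\Big|\; p_i(0)=f(\phi_i)\ \text{for all}\ i\,\Big\}.
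\end{equation*}
\end{enumerate}
\end{thm}

This contains the case of valuation rings and provides a converse to the theorem of Gillman and Henriksen. The hypotheses (i) and (ii) mention neither the norm nor an involution, but they force every continuous function on the character space to be a Gelfand transform. In particular, we obtain the following.

\begin{cor}[Corollary \ref{Weak dimension}]
A commutative unital complex Banach algebra has weak global dimension at most $1$, as an abstract ring, if and only if it is isomorphic to $C(X)$ for a compact F-space $X$.
\end{cor}

The question about unique factorization is easier, and it is settled by a separate argument.

\begin{thm}[Theorem \ref{Complete integral closure}, Corollary \ref{Gelfand-Mazur}] \label{Third theorem}
Let $A$ be a Banach algebra over a complete nontrivially valued field. If $A$ is a completely integrally closed domain, then it has no non-zero topological divisors of zero. Consequently, a real or complex Banach algebra which is a Pr\"ufer domain, a Krull domain or a unique factorization domain is isomorphic to $\RR$ or $\CC$.
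\end{thm}

Some classical examples delimit these statements. The algebra $H^{\infty}$ of bounded holomorphic functions on the disc is a coherent domain \cite{McVR} in which greatest common divisors exist \cite{vR}, so these two properties of B\'ezout domains do not suffice in Theorem \ref{First theorem}. The entire functions form a non-Noetherian B\'ezout domain \cite{Helmer}, so the theorem fails for Fr\'echet algebras. The valuation ring of $\CC_p$ shows that the scaling unit cannot be omitted.

\medskip
\noindent\textbf{Outline.} In Section 2 we apply Baire's theorem to the equations which define arithmetical rings and derive approximate cut-off elements with uniform bounds. An iteration on two scales turns them into exact zero-divisors. We deduce that these zero-divisors are the only obstruction to the Noetherian property, which proves Theorem \ref{First theorem}. In Section 3 we show that, over $\CC$, the algebra contains all continuous functions supported where one of these zero-divisors does not vanish. This leads to Theorem \ref{Second theorem}. Section 4 contains the proof of Theorem \ref{Third theorem}.

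\medskip
\noindent\textbf{Notation and terminology.} Rings and algebras are commutative and unital. Fields count as Dedekind domains. A \textit{chain ring} is a ring in which, of any two elements, one divides the other. Thus a ring is arithmetical if its localizations at maximal ideals are chain rings, and a Pr\"ufer domain is an arithmetical domain. Quotients of arithmetical rings are arithmetical. B\'ezout rings are arithmetical by Nakayama's lemma.

A Banach ring is a ring which is complete for a norm satisfying $\|a-b\|\leq\|a\|+\|b\|$, $\|ab\|\leq\|a\|\|b\|$ and $\|1\|=1$. We do not require the ultrametric inequality. If $A\neq0$ is a complete Tate ring with ring of definition $A_0$ and pseudo-uniformizer $\varpi\in A_0$, then $\varpi$ is a scaling unit for the norm $\|a\|=\inf\{2^{-n}\mid n\in\mathbb{Z},\ a\in\varpi^nA_0\}$. For a pair $\ba=(a,b)\in A\times A$ and $w\in A$ we write $\|\ba\|=\|a\|+\|b\|$ and $w\ba=(wa,wb)$. An element $g$ is a topological divisor of zero if $\inf_{w\neq0}\|gw\|/\|w\|=0$.

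For a compact Hausdorff space $X$ we let $C(X)$ be the algebra of continuous complex functions. The cozero set of $f\in C(X)$ is $\coz(f)=\{f\neq0\}$. For an open set $U\subseteq X$ we write $C_c(U)$ for the functions in $C(X)$ whose support is contained in $U$, and $C_0(U)$ for those which vanish outside $U$.

\section{Zero-divisors in arithmetical Banach rings}

Throughout this section $A$ is an arithmetical Banach ring with a scaling unit $\varpi$. We start from a well-known description of arithmetical rings by equations (see \cite{Jensen}).

\begin{lemma}\label{Equations}
For all $a,b\in A$ there exist $x,y,z\in A$ with $xa=yb$ and $(1-x)b=za$.
\end{lemma}
\begin{proof}
In each localization at a maximal ideal, one of $a,b$ divides the other. Hence no maximal ideal contains both $(bA:a)$ and $(aA:b)$. So there exists $x\in(bA:a)$ with $1-x\in(aA:b)$.
\end{proof}

\begin{mydef}[Comparable pairs and tame elements]
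Let $N\geq1$. A pair $(a,b)\in A\times A$ is \textit{$N$-comparable} if for every $\eta>0$ there exist $x,y,z\in A$ such that
\begin{equation*}
\|x\|,\ \|1-x\|,\ \|y\|,\ \|z\|\leq N,\qquad \|xa-yb\|<\eta,\qquad \|(1-x)b-za\|<\eta.
\end{equation*}
An element $t\in A$ is \textit{tame} if there exists $N$ such that $(tu,tv)$ is $N$-comparable for all $u,v\in A$.
\end{mydef}

The set of $N$-comparable pairs is closed in $A\times A$, and it is stable under multiplication by arbitrary elements of $A$.

\begin{lemma}\label{Baire}
Let $I$ be a non-zero closed ideal of $A$. There exist $N\geq 1$, a pair $\ba_0=(a_0,b_0)\in I\times I$ and a number $\rho$ with $0<\rho<\|\ba_0\|$ such that every $\ba\in I\times I$ with $\|\ba-\ba_0\|\leq2\rho$ is $N$-comparable.
\end{lemma}
\begin{proof}
By Lemma \ref{Equations}, every pair is $N$-comparable for some integer $N$. By Baire's theorem there is an $N$ for which the $N$-comparable pairs contain a non-empty open subset of $I\times I$. This subset contains a non-zero pair $\ba_0$, since $(\varpi^ng,0)\to0$ for any non-zero $g\in I$. Now take $\rho$ small enough.
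\end{proof}

In general the ball in this lemma cannot be centred at $0$. To deal with its centre we compare the solutions belonging to two different perturbations of one pair. For functions, the element $e$ below should be thought of as being close to $1$ where $a$ and $b$ are much smaller than $u$, and close to $0$ where one of them is much larger than $u$.

\begin{lemma}\label{Cut-off}
Let $a,b,u\in A$ and suppose that $(a+u,b)$ and $(a,b+u)$ are $N$-comparable. For every $\eta>0$ there exist $e\in A$ and elements $\alpha,\beta,\gamma,\delta\in A$ of norm at most $3N^2$ such that
\begin{equation*}
\|ea-\gamma u\|<\eta,\qquad\|eb-\delta u\|<\eta,\qquad\|(1-e)u-\alpha a-\beta b\|<\eta.
\end{equation*}
\end{lemma}
\begin{proof}
Take approximate solutions $x,y,z$ for the first pair and $x',y',z'$ for the second, and put $v=1-x$ and $v'=1-x'$. These eight elements have norm at most $N$, and they can be chosen to make
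\begin{align*}
r_1&=x(a+u)-yb, & r_2&=vb-z(a+u),\\
r_3&=x'a-y'(b+u), & r_4&=v'(b+u)-z'a
\end{align*}
as small as we wish. Set $e=vx'-zy'$, so that $1-e=x+vv'+zy'$, and set
\begin{equation*}
\alpha=-x+vz'-y'z,\qquad\beta=y-vv'+y'v,\qquad\gamma=y'(v+z),\qquad\delta=z(x'+y').
\end{equation*}
The lemma follows from the identities
\begin{equation*}
ea-\gamma u=vr_3+y'r_2,\qquad eb-\delta u=x'r_2+zr_3,\qquad(1-e)u-\alpha a-\beta b=r_1+vr_4-y'r_2.\qedhere
\end{equation*}
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{Iteration}
Let $I,N,\ba_0,\rho$ be as in Lemma \ref{Baire}, and put
\begin{equation*}
Z=\{\,t\in I\mid t\ba=0\ \text{for some}\ \ba\in I\times I\ \text{with}\ \|\ba-\ba_0\|\leq\rho\,\}.
\end{equation*}
For every $\epsilon>0$ there exists $L>0$ with the following property. For each $g\in I$ with $\|g\|\leq1$ there are $t\in Z$ and $\alpha_0,\beta_0\in A$ of norm at most $L$ such that
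\begin{equation*}
\|g-\alpha_0a_0-\beta_0b_0-t\|\leq\epsilon.
\end{equation*}
\end{prop}
\begin{proof}
Put $M=3N^2$. Choose a positive power $\kappa$ of $\varpi$ whose norm $k=\|\kappa\|$ satisfies
\begin{equation*}
6M^2k\leq\min(1,\rho,\epsilon).
\end{equation*}
We show that $L=Mk^{-7}$ works. Fix $g\in I$ with $\|g\|\leq 1$.

Let $\ba=(a,b)\in I\times I$ with $\|\ba-\ba_0\|\leq\rho$, and let $j\geq1$. The element $u=\kappa^jg$ of $I$ has norm at most $\rho$, so Lemma \ref{Cut-off} applies to $a,b,u$. Hence for every $\eta>0$ there exist $e,\alpha,\beta\in A$ and $\bc\in A\times A$ with $\|\alpha\|,\|\beta\|\leq M$, $\|\bc\|\leq2M$ and
\begin{align}
\|e\ba-\kappa^jg\bc\|&<\eta,\label{first}\\
\|(1-e)g-\kappa^{-j}(\alpha a+\beta b)\|&<\eta.\label{second}
\end{align}
We call such an $e$ a cut-off of level $j$ for $\ba$, with error $\eta$.

Let $w_0$ be a cut-off of level $7$ for $\ba_0$. Since $2Mk<1$, a sufficiently small error gives
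\begin{equation}\label{start}
\|w_0\ba_0\|<k^6,\qquad\|(1-w_0)g-\alpha_0a_0-\beta_0b_0\|\leq\epsilon/2
\end{equation}
for some $\alpha_0,\beta_0$ of norm at most $L$. Starting from $\ba_0$ and $w_0$, we construct pairs $\ba_n=(a_n,b_n)\in I\times I$ and elements $w_n\in A$ such that, for all $n\geq0$,
\begin{equation}\label{induction}
\|w_n\ba_n\|<k^{2n+6},\qquad\|\ba_{n+1}-\ba_n\|\leq3Mk^{n+1},\qquad\|gw_{n+1}-gw_n\|\leq Mk^{n+2}.
\end{equation}
Suppose that the construction has reached $\ba_n$ and $w_n$. Then $\|\ba_n-\ba_0\|\leq6Mk\leq\rho$, so cut-offs for $\ba_n$ exist. Let $e$ be one of level $n+1$ and $f$ one of level $n+4$, both with error $\eta$, and define
\begin{equation*}
\ba_{n+1}=(1-e)\ba_n,\qquad w_{n+1}=fw_n.
\end{equation*}
The formula in the proof of Lemma \ref{Cut-off} shows that we may assume $\|e\|\leq2N^2$. In the following estimates, $O(\eta)$ denotes a term of norm at most $C\eta$, where $C$ may depend on $n$ and $w_n$ but not on $\eta$.

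By \eqref{first} for $e$ we have
\begin{equation*}
\|\ba_{n+1}-\ba_n\|=\|e\ba_n\|\leq2Mk^{n+1}+\eta.
\end{equation*}
By \eqref{second} for $f$ we have
\begin{equation*}
\|gw_{n+1}-gw_n\|=\|w_n(1-f)g\|\leq Mk^{-n-4}\|w_n\ba_n\|+O(\eta),
\end{equation*}
and the main term is strictly less than $Mk^{n+2}$. Finally, using first \eqref{first} for $f$ and then \eqref{second} for $e$, we get
\begin{align*}
w_{n+1}\ba_{n+1}=w_n(1-e)f\ba_n&=\kappa^{n+4}w_n(1-e)g\,\bc+O(\eta)\\
&=\kappa^3w_n(\alpha a_n+\beta b_n)\,\bc+O(\eta).
\end{align*}
Here the main term has norm at most $2M^2k^3\|w_n\ba_n\|<k^{2n+8}$. Thus all three required inequalities hold once $\eta$ is small enough. This completes the construction.

By \eqref{induction}, the pairs $\ba_n$ converge to some $\ba\in I\times I$ with $\|\ba-\ba_0\|\leq\rho$. The elements $gw_n$ converge to some $t\in I$ with $\|t-gw_0\|\leq2Mk^2\leq\epsilon/2$. We have $t\ba=\lim_ngw_n\ba_n=0$, so $t\in Z$. The desired estimate now follows from \eqref{start}.
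\end{proof}

\begin{thm}\label{Noetherian quotient}
Let $D$ be a closed ideal of $A$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $A$ is a domain and $D=0$;
\item $D$ contains every $t\in A$ for which $t^2$ is tame.
\end{enumerate}
Then every ideal of $A$ containing $D$ is closed and has the form $aA+bA+D$. In particular, $A/D$ is Noetherian.
\end{thm}
\begin{proof}
Let $J\supseteq D$ be a non-zero ideal, let $I$ be its closure, and take $N,\ba_0,\rho,Z$ as above. We first check that $Z\subseteq D$. Let $t\in Z$, and choose $\ba\in I\times I$ with $\|\ba-\ba_0\|\leq\rho$ and $t\ba=0$. Since $\rho<\|\ba_0\|$, we have $\ba\neq0$. In case (i) this gives $t=0$. In case (ii), let $u,v\in A$. For large $n$ the pair $\ba+\varpi^n(tu,tv)$ lies in the ball of Lemma \ref{Baire}, so it is $N$-comparable. Multiplying it by $\varpi^{-n}t$, we see that $(t^2u,t^2v)$ is $N$-comparable. Hence $t^2$ is tame and $t\in D$.

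The rest is the usual method of successive approximation. Apply Proposition \ref{Iteration} with $\epsilon=\|\varpi\|/2$, and choose $a,b\in J$ with $\|(a,b)-\ba_0\|\leq\epsilon/L$. Then every $g\in I$ with $\|g\|\leq1$ can be written as
\begin{equation*}
g=\alpha a+\beta b+t+\varpi g',\qquad\|\alpha\|,\|\beta\|\leq L,\quad t\in D,\quad g'\in I,\quad\|g'\|\leq1.
\end{equation*}
This equation also bounds $\|t\|$ independently of $g$. Repeating the procedure with $g'$, and so on, we obtain convergent series
\begin{equation*}
g=\Big(\sum_{n\geq0}\varpi^n\alpha_n\Big)a+\Big(\sum_{n\geq0}\varpi^n\beta_n\Big)b+\sum_{n\geq0}\varpi^nt_n,
\end{equation*}
and the last sum lies in the closed ideal $D$. Every element of $I$ has norm at most $1$ after multiplication by a power of $\varpi$. Therefore $I\subseteq aA+bA+D\subseteq J\subseteq I$.
\end{proof}

\begin{cor}\label{Dedekind}
A Banach ring with a scaling unit which is a Pr\"ufer domain (respectively, a B\'ezout domain) is a Dedekind domain (respectively, a principal ideal domain).
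\end{cor}
\begin{proof}
Such a ring is Noetherian by Theorem \ref{Noetherian quotient}(i).
\end{proof}

We record two nonarchimedean consequences.

\begin{cor}\label{Perfectoid}
A perfectoid Tate ring which is a Pr\"ufer domain is a perfectoid field.
\end{cor}
\begin{proof}
The ring is Noetherian by Corollary \ref{Dedekind}. By \cite{Kedlaya}, Corollary 2.9.3, a Noetherian perfectoid Tate ring is a finite product of perfectoid fields.
\end{proof}

\begin{cor}\label{Laurent}
Let $B$ be a domain which is $\pi$-adically complete and separated for some $\pi\neq0$. If $B[1/\pi]$ is a Pr\"ufer domain, then it is a Dedekind domain. In particular, for a domain $D$, the ring $D((T))$ is a Pr\"ufer domain if and only if $D$ is a Dedekind domain.
\end{cor}
\begin{proof}
The ring $B[1/\pi]$ is a complete Tate ring, so the first assertion is a case of Corollary \ref{Dedekind}. Suppose that $D((T))$ is Pr\"ufer, and hence Dedekind. Every ideal $J$ of $D$ satisfies $JD((T))\cap D=J$. Thus $D$ is Noetherian, and then $D\to D((T))$ is faithfully flat. It follows that $D$ is regular of dimension at most $1$. Conversely, if $D$ is Dedekind, then $D[[T]]$ is regular of dimension at most $2$ and $T$ lies in its Jacobson radical. So $D((T))$ is a regular domain of dimension at most $1$.
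\end{proof}

\section{Arithmetical Banach algebras over the complex numbers}

In this section $A$ is an arithmetical complex Banach algebra. We write $X$ for its character space, $R$ for its Jacobson radical, $\hat f$ for the Gelfand transform of $f\in A$, and $\hat A\subseteq C(X)$ for the algebra of all Gelfand transforms. The supremum norm is denoted by $\|\cdot\|_\infty$. Besides elementary Gelfand theory, we use two classical results. The first is the theorem of Grauert and Remmert that a Noetherian complex Banach algebra is finite-dimensional (\cite{GR}; see also \cite{ST}). The second is Shilov's idempotent theorem: the indicator function of an open and closed subset of the character space is the Gelfand transform of an idempotent (see \cite{Dales}, \S2.4).

We begin with the properties of tame elements.

\begin{lemma}\label{Tame and radical}
If $t\in A$ is tame, then there exists $c>0$ with $\|tf\|\leq c\|\hat f\|_\infty$ for all $f\in A$. In particular, $tR=0$.
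\end{lemma}
\begin{proof}
We may assume $t\neq0$. Let $N$ be as in the definition of a tame element, and let $\lambda>0$. For approximate solutions $x,y,z$ belonging to the pair $(tf,\lambda t)$, the element $xtf$ is arbitrarily close to $\lambda yt$, and $(1-x)tf$ is arbitrarily close to $\lambda^{-1}ztf^2$. Adding, we find
\begin{equation*}
\|tf\|\leq N\big(\lambda\|t\|+\lambda^{-1}\|tf^2\|\big).
\end{equation*}
Taking the infimum over $\lambda$ gives $\|tf\|^2\leq c\|tf^2\|$ with $c=4N^2\|t\|$. By induction,
\begin{equation*}
(\|tf\|/c)^{2^n}\leq\|tf^{2^n}\|/c\leq\|t\|\,\|f^{2^n}\|/c.
\end{equation*}
We conclude by the spectral radius formula.
\end{proof}

The passage from uniformly bounded separating functions to annihilating measures in the next proof goes back to Bade and Curtis \cite{BC}.

\begin{lemma}\label{Tame and functions}
If $t\in A$ is tame and $V=\coz(\hat t)$, then $C_c(V)\subseteq\hat A$.
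\end{lemma}
\begin{proof}
Let $N$ be as in the definition of a tame element. Call two compact subsets $E,F$ of $V$ separated if there exists $f\in A$ with $|\hat f|<1/3$ on $E$ and $|1-\hat f|<1/3$ on $F$. This relation is symmetric. We claim that, for separated $E,F$ and every $\epsilon>0$, there exists $x\in A$ with
\begin{equation}\label{separation}
\|x\|\leq N,\qquad|\hat x|<\epsilon\ \text{on}\ E,\qquad|1-\hat x|<\epsilon\ \text{on}\ F.
\end{equation}
Indeed, choose $n$ with $N2^{-n}<\epsilon$ and take approximate solutions $x,y,z$, with error $\eta$, for the pair $(t(1-f)^n,tf^n)$. Then
\begin{equation*}
|\hat x|\leq N2^{-n}+\frac{\eta}{|\hat t|\,|1-\hat f|^n}\ \text{on}\ E,\qquad|1-\hat x|\leq N2^{-n}+\frac{\eta}{|\hat t|\,|\hat f|^n}\ \text{on}\ F.
\end{equation*}
The denominators are bounded away from zero on the respective compact sets, so \eqref{separation} holds for small $\eta$.

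If $E_1$ and $E_2$ are both separated from $F$, then so is $E_1\cup E_2$: take the product of the two elements given by \eqref{separation}, with $(N+1)\epsilon<1/3$. Any two distinct points of $V$ have separated compact neighbourhoods, because $\hat A$ separates the points of $X$ and contains the constants. By compactness, any two disjoint compact subsets of $V$ are separated.

Let $\nu$ be a regular complex Borel measure on $V$ which annihilates $\hat A|_V$. Given a compact set $F\subseteq V$ and $\epsilon>0$, choose a compact set $E\subseteq V\setminus F$ with $|\nu|(V\setminus(E\cup F))<\epsilon$. Integrating the function $\hat x$ from \eqref{separation} gives $|\nu(F)|\leq\epsilon\|\nu\|+N\epsilon$. Hence $\nu=0$. If a measure $\mu$ on $V$ annihilates $\hat t\hat A$, we can apply this to $\nu=\hat t\mu$ and obtain $\mu=0$. By the Hahn--Banach theorem, $\hat t\hat A$ is uniformly dense in $C_0(V)$.

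Now let $h\in C_c(V)$, and choose $f_n\in A$ such that $\hat t\hat f_n$ converges uniformly to $h/\hat t\in C_c(V)$. By Lemma \ref{Tame and radical}, applied to the elements $t(f_n-f_m)$, the sequence $(t^2f_n)_n$ is Cauchy in $A$. Its limit has Gelfand transform $h$.
\end{proof}

\begin{cor}\label{Finite set}
The set $S\subseteq X$ of characters which vanish on all tame elements is finite, and $C_c(X\setminus S)\subseteq\hat A$.
\end{cor}
\begin{proof}
If $S$ is non-empty, the closed ideal $D=\bigcap_{\phi\in S}\ker(\phi)$ satisfies condition (ii) of Theorem \ref{Noetherian quotient}. So $A/D$ is Noetherian, hence finite-dimensional, and $S$ is finite. The cozero sets of the tame elements cover $X\setminus S$. The second assertion therefore follows from Lemma \ref{Tame and functions} by a partition of unity.
\end{proof}

To treat the points of $S$ we use the exact equations of Lemma \ref{Equations} once more. For $U\subseteq X$, let $k(U)$ be the closed ideal of those $f\in A$ for which $\hat f$ vanishes on $U$.

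\begin{lemma}\label{Extension}
Let $\Sigma\subseteq X$ be a finite set with $C_c(X\setminus\Sigma)\subseteq\hat A$, and let $U$ be a cozero subset of $X$ disjoint from $\Sigma$.
\begin{enumerate}[(i)]
\item The characters which vanish on $k(U)$ are exactly the points of $\overline U$.
\item Every bounded continuous function on $U$ is the restriction of an element of $\hat A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $U$ is non-empty.

(i) Let $H\supseteq\overline U$ be the character space of $A/k(U)$. The hypothesis on $\Sigma$ gives $H\subseteq\overline U\cup\Sigma$. Hence a point $\phi\in H\setminus\overline U$ would be isolated in $H$. Shilov's theorem would then yield $f\in A$ with $\hat f(\phi)=1$ and $\hat f=0$ on $\overline U$. This is absurd, since such an $f$ lies in $k(U)$.

(ii) Let $F$ be bounded and continuous on $U$. As $U$ is $\sigma$-compact, there is a sequence of non-negative functions $h_n\in C_c(U)$ whose cozero sets cover $U$. Choose $a_n,b_n\in A$ with $\hat a_n=Fh_n$ and $\hat b_n=h_n$. For sufficiently small $\epsilon_n>0$ the series $a=\sum_n\epsilon_na_n$ and $b=\sum_n\epsilon_nb_n$ converge in $A$. On $U$ we have $\hat b>0$ and $\hat a=F\hat b$. Take $x,y,z$ as in Lemma \ref{Equations}. Dividing by $\hat b$, we obtain
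\begin{equation*}
\hat xF=\hat y,\qquad\hat zF=1-\hat x\qquad\text{on}\ U.
\end{equation*}
By continuity $|1-\hat x|\leq\|F\|_\infty|\hat z|$ on $\overline U$, so $\hat x$ and $\hat z$ have no common zero there. By (i) there exist $\alpha,\beta\in A$ with $\alpha x+\beta z\equiv1$ modulo $k(U)$. Then $F=\hat\alpha\hat y+\hat\beta(1-\hat x)$ on $U$.
\end{proof}

\begin{prop}\label{Semisimple part}
We have $\hat A=C(X)$, and $X$ is an F-space.
\end{prop}
\begin{proof}
Let $S'$ be the set of those points of $S$ which lie in the closure of some cozero set disjoint from $S$. Since $S$ is finite, there is a single cozero set $U$, disjoint from $S$, with $\overline U\cap S=S'$.

Let $f\in C(X)$. By Lemma \ref{Extension}(ii) there exists $f_1\in\hat A$ which agrees with $f$ on $U$, and hence on $\overline U$. By Lemma \ref{Extension}(i), for each $\phi\in S\setminus S'$ there is a function in $\hat A$ which vanishes on $\overline U$ and takes the value $1$ at $\phi$. After multiplication by another element of $\hat A$, it also vanishes on $S\setminus\{\phi\}$. So we can arrange that $f_1=f$ on $\overline U\cup S$.

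The cozero set $V=\coz(f-f_1)$ is disjoint from $U$ and from $S$. By Lemma \ref{Extension}(ii), the function on $U\cup V$ which is $0$ on $U$ and $1$ on $V$ extends continuously to $X$. Thus $\overline V\cap\overline U=\emptyset$, and $\overline V$ does not meet $S'$. By the definition of $S'$, it does not meet $S\setminus S'$ either. Therefore $f-f_1\in C_c(X\setminus S)\subseteq\hat A$, and $f\in\hat A$.

Now that $\hat A=C(X)$, we can apply Lemma \ref{Extension}(ii) with $\Sigma=\emptyset$. This shows that $X$ is an F-space.
\end{proof}

We turn to the radical. The local case is known (\cite{Esterle}, \cite{Pham}), but it follows quickly from what we have proved.

\begin{lemma}\label{Local case}
If $A$ is local, then $A$ is finite-dimensional.
\end{lemma}
\begin{proof}
In this case $A$ is a chain ring with maximal ideal $R$, and we may assume $R\neq0$. The closed set $D=\{w\in A\mid w^3=0\}$ is an ideal, because $A$ is a chain ring. If $t^2$ is tame, then $t^2R=0$ by Lemma \ref{Tame and radical}. So $t$ is not a unit, whence $t\in R$ and $t^3=0$. By Theorem \ref{Noetherian quotient}(ii), $A/D$ is Noetherian, and therefore finite-dimensional. Thus there exists $d$ with $w^d=0$ for all $w\in R$. A product of $d$ elements of a chain ring is divisible by the $d$-th power of one of them, so $R^d=0$. Finally, each $R^j/R^{j+1}$ has dimension at most $1$, since its subspaces are totally ordered.
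\end{proof}

For $\phi\in X$ we denote localization at the maximal ideal $\ker(\phi)$ by the subscript $\phi$.

\begin{prop}\label{Radical}
There exist distinct P-points $\phi_1,\dots,\phi_s\in X$ and integers $d_i\geq2$ such that the natural map $R\to\bigoplus_iR_{\phi_i}$ is bijective, $A_{\phi_i}\simeq\CC[T]/(T^{d_i})$, and $R_{\phi_i}$ is the maximal ideal of $A_{\phi_i}$.
\end{prop}
\begin{proof}
If $R=0$, take $s=0$. Otherwise, $\Ann(R)$ is a proper closed ideal, and it contains all tame elements by Lemma \ref{Tame and radical}. Hence the characters $\phi_1,\dots,\phi_s$ of $A/\Ann(R)$ lie in the finite set $S$. By Shilov's theorem, $A/\Ann(R)$ is a finite product of local Banach algebras. These are arithmetical, so they are finite-dimensional by Lemma \ref{Local case}. The faithful module $R$ over this product decomposes as $\bigoplus_iR_{\phi_i}$, where each $R_{\phi_i}$ is non-zero and is killed by a power of $\ker(\phi_i)$.

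Fix $\phi=\phi_i$, let $\mm$ be the maximal ideal of the chain ring $A_\phi$, and choose $d$ with $\mm^dR_\phi=0$. By Proposition \ref{Semisimple part} we have $A_\phi/R_\phi=C(X)_\phi$. This is a reduced chain ring, hence a domain, so $R_\phi$ is prime. Suppose that there exists $f\in\mm\setminus R_\phi$. No $r\in R_\phi$ divides $f$, so every such $r$ has the form $fy$, and then $y\in R_\phi$. This gives $R_\phi=fR_\phi=f^dR_\phi=0$, a contradiction. Therefore $\mm=R_\phi$.

It follows that $C(X)_\phi=\CC$. In other words, every continuous function which vanishes at $\phi$ vanishes near $\phi$, and $\phi$ is a P-point. Moreover, $\mm$ is non-zero and nilpotent, and $\dim_\CC\mm/\mm^2\leq1$. So $A_\phi\simeq\CC[T]/(T^{d_i})$ for some $d_i\geq2$.
\end{proof}

We can now prove the classification. Given a compact F-space $X$, distinct P-points $\phi_1,\dots,\phi_s\in X$ and algebras $V_i=\CC[T]/(T^{d_i})$ with $d_i\geq2$, put
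\begin{equation}\label{model}
\mathcal{C}=\Big\{\,(f,p_1,\dots,p_s)\in C(X)\times\prod_{i=1}^sV_i\;\Big|\;p_i(0)=f(\phi_i)\ \text{for all}\ i\,\Big\}.
\end{equation}

\begin{thm}\label{Classification}
Every arithmetical complex Banach algebra is topologically isomorphic to an algebra of the form \eqref{model}. Conversely, every algebra of this form is a B\'ezout ring.
\end{thm}
\begin{proof}
Let $A$ be arithmetical, and define $\mathcal C$ using Propositions \ref{Semisimple part} and \ref{Radical}. The Gelfand transform and the localization maps $A\to A_{\phi_i}\simeq V_i$ define a homomorphism $\Theta\colon A\to\mathcal C$. It induces an isomorphism $A/R\to C(X)$, and it maps $R$ bijectively onto $\bigoplus_iTV_i$, the kernel of $\mathcal C\to C(X)$. So $\Theta$ is bijective.

By the open mapping theorem it remains to show that $\Theta$ is continuous. As $V_i$ is finite-dimensional, it is enough to show that the kernel $K_i$ of $A\to V_i$ is closed. Let $f_n\in K_i$ converge to $f\in A$. The continuous function $\sum_n2^{-n}|\hat f_n|$ vanishes at the P-point $\phi_i$. Hence all $\hat f_n$ vanish on one open neighbourhood $W$ of $\phi_i$, and we may assume that $W$ contains no other $\phi_j$. Choose $h_0\in C_c(W)$ with $h_0(\phi_i)=1$. Let $h\in A$ be the element for which $\Theta(h)$ has the components $h_0$, $p_i=1$ and $p_j=0$ for $j\neq i$. Then $hf_n=0$ for all $n$. So $hf=0$, and $f\in K_i$.

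For the converse, note that the kernel of $\mathcal C\to C(X)$ is nilpotent, so the maximal ideals of $\mathcal C$ correspond to the points of $X$. The construction of $h$ above shows that $\mathcal C_{\phi_i}=V_i$. If $\phi$ is different from all $\phi_i$, choose $h_0\in C(X)$ with $h_0(\phi)=1$ and $h_0(\phi_i)=0$ for all $i$. Then $(h_0,0,\dots,0)$ kills the kernel of $\mathcal C\to C(X)$, so $\mathcal C_\phi=C(X)_\phi$.

Let $a=(f,p_1,\dots,p_s)$ and $b=(g,q_1,\dots,q_s)$ be elements of $\mathcal C$. Following \cite{GH}, put $m=(|f|^2+|g|^2)^{1/2}$, and extend the bounded functions $f/m$ and $g/m$ from $\coz(m)$ to functions $\alpha,\beta\in C(X)$. Then $f=\alpha m$, $g=\beta m$ and $m=\overline\alpha f+\overline\beta g$, so $m$ generates the ideal $(f,g)$ of $C(X)$. For each $i$, choose a generator $r_i$ of the ideal $(p_i,q_i)$ of $V_i$ with $r_i(0)=m(\phi_i)$. This is possible because $(p_i,q_i)$ is the unit ideal exactly when $m(\phi_i)\neq0$. The element $(m,r_1,\dots,r_s)$ generates the same ideal as $a$ and $b$ in every localization at a maximal ideal, and hence in $\mathcal C$.
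\end{proof}

\begin{cor}\label{Weak dimension}
Let $B$ be a complex Banach algebra.
\begin{enumerate}[(i)]
\item The ring $B$ has weak global dimension at most $1$ if and only if $B\simeq C(X)$ for a compact F-space $X$.
\item If $B$ is arithmetical and separable, then $B$ is finite-dimensional.
\end{enumerate}
\end{cor}
\begin{proof}
A ring has weak global dimension at most $1$ if and only if its localizations at maximal ideals are valuation domains (\cite{Glaz}, Corollary 4.2.6), that is, if and only if it is reduced and arithmetical. The algebra \eqref{model} is reduced exactly when $s=0$. This proves (i).

In case (ii), the character space is a compact metrizable F-space. If it had a non-isolated point, the complement of that point would be a cozero set carrying a bounded continuous function with no continuous extension. So the character space is finite, and the claim follows from Theorem \ref{Classification}.
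\end{proof}

\section{Completely integrally closed Banach algebras}

In this section $K$ is a field which is complete for a nontrivial absolute value, archimedean or not. Recall that an element $s$ of the fraction field of a domain $A$ is almost integral over $A$ if there exists a non-zero $g\in A$ with $gs^n\in A$ for all $n\geq1$. The domain is completely integrally closed if it contains all such elements. Krull domains, and in particular Dedekind domains and unique factorization domains, have this property.

An earlier instance of the tension between this property and completeness appears in the work of Heitmann and Ma. They showed that, for a complete Noetherian local domain of mixed characteristic and dimension at least $2$, the $p$-adic completion of the absolute integral closure is not completely integrally closed (\cite{HM}, Theorem 4.13). The following theorem gives a general obstruction.

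\begin{thm}\label{Complete integral closure}
Let $A$ be a Banach $K$-algebra which is a completely integrally closed domain. Then $A$ has no non-zero topological divisors of zero. In particular, every principal ideal of $A$ is closed.
\end{thm}
\begin{proof}
Suppose that $g\neq0$ is a topological divisor of zero, and fix $\varpi\in K$ with $0<|\varpi|<1$. For each $k\geq1$, scaling by powers of $\varpi$ produces elements $w$ with $k\leq\|w\|\leq k/|\varpi|$ and with $\|gw\|$ arbitrarily small. So we can choose $f_1,f_2,\ldots\in A$ inductively such that
\begin{equation*}
\|f_k\|\geq k,\qquad\|gf_k\|\leq2^{-k}\big(1+\|f_1\|+\dots+\|f_k\|\big)^{-k}.
\end{equation*}
Then $\Psi(c)=\sum_kc_kgf_k$ defines a bounded linear map $\Psi\colon\ell^\infty(K)\to A$.

We claim that $\Psi$ takes values in $gA$. It suffices to consider a sequence $c$ with $|c_k|\leq1$ for all $k$. Put $s_k=\sum_{j\leq k}c_jf_j$. For $k\geq n\geq1$ we have
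\begin{equation*}
\|gs_k^n-gs_{k-1}^n\|=\Big\|c_kgf_k\sum_{i=0}^{n-1}s_k^is_{k-1}^{n-1-i}\Big\|\leq n2^{-k}.
\end{equation*}
Hence $g_n=\lim_kgs_k^n$ exists in $A$ for every $n$. These limits satisfy $g_1=\Psi(c)$ and $g^{n-1}g_n=g_1^n$. Thus $s=\Psi(c)/g$ satisfies $gs^n=g_n\in A$ for all $n$. By hypothesis $s\in A$, which proves the claim.

The linear map $\Phi=g^{-1}\Psi\colon\ell^\infty(K)\to A$ has closed graph, because its graph is the set of pairs $(c,w)$ with $gw=\Psi(c)$. By the closed graph theorem, $\Phi$ is bounded. But $\Phi$ sends the $k$-th unit vector to $f_k$, and $\|f_k\|\geq k$. This contradiction proves the first assertion. Multiplication by any non-zero element is therefore bounded below, so it has closed image.
\end{proof}

\begin{cor}\label{Gelfand-Mazur}
Let $A$ be a Banach $K$-algebra which is a Pr\"ufer domain or a completely integrally closed domain.
\begin{enumerate}[(i)]
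\item If $K=\CC$, then $A=\CC$. If $K=\RR$, then $A$ is isomorphic to $\RR$ or $\CC$.
\item If $K$ and the norm of $A$ are nonarchimedean, then the Jacobson radical of $A$ is zero.
\end{enumerate}
\end{cor}
\begin{proof}
If $A$ is a Pr\"ufer domain, then it is Dedekind by Corollary \ref{Dedekind}. So in either case $A$ is completely integrally closed, and by Theorem \ref{Complete integral closure} it has no non-zero topological divisors of zero. By a theorem of Kaplansky \cite{Kaplansky}, a real normed algebra with this property is isomorphic to $\RR$, to $\CC$ or to the quaternions. This gives (i). By a theorem of Dine (\cite{Dine}, Theorem 2.30), a nonarchimedean Banach algebra with this property has zero Jacobson radical. This gives (ii).
\end{proof}

\begin{rmk}
In the fractional representation approach to linear control theory, the stable systems form a domain $A$, which is often a real or complex Banach algebra. Quadrat \cite{Quadrat} proved that every transfer matrix over the fraction field of $A$ is internally stabilizable if and only if $A$ is a Pr\"ufer domain. By Corollary \ref{Gelfand-Mazur}, this happens for no such Banach algebra other than $\RR$ and $\CC$.
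\end{rmk}

\end{document}
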